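\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bone}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{On the Number of Nearest-Neighbor Distances in Kronecker Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The three distance theorem has an analogue in every dimension: the distances from the first $N$ points of a Kronecker sequence to their nearest neighbors take a bounded number of values. For the maximum metric on the $d$-dimensional torus, Haynes and Ramirez proved the bound $2^d+1$ and showed that it is attained for $d\le 3$. For general $d$, the best lower bound has been $2^{d-1}+1$.

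In this paper, the bound $2^d+1$ is shown to be attained in every dimension, by a rotation given in closed form. It is then also attained infinitely often by almost every rotation. For the Euclidean metric, in contrast, at most $2^d$ distances are shown to occur when $d\ge 4$. Together, these results prove Dettmann's conjecture that the largest number of distances in the $\ell_p$ metric depends on $p$ in every dimension $d\ge4$. For finite $p$, at least $2^d+1$ distances are obtained whenever $p>\log_2 d$, and for every $p$ when $d=3$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

\IEEEPARstart{K}{ronecker} sequences, that is, the multiples $\alpha,2\alpha,3\alpha,\ldots$ of a point on a torus, are basic objects in uniform distribution and Diophantine approximation. On the circle, their local structure is described by the three distance theorem \cite{Sos}: for any $\alpha$ and $N$, the first $N$ points cut the circle into arcs of at most three different lengths.

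In higher dimensions the points have no natural order. Each point still has a nearest neighbor, however, and the number of distinct nearest-neighbor distances is still bounded independently of $\alpha$ and $N$. The optimal bound, which plays the role of the number three, has been harder to find. Published exact values concern dimensions two and three, where extremal examples can be located by computer search.

\subsection{Nearest-Neighbor Distances}

Let $\bar g_p(d)$ be the largest possible number of distances on a $d$-dimensional torus with the $\ell_p$ metric. This quantity is governed by the best approximations to $\alpha$, the times at which the sequence returns closer to the origin than ever before. The number of distances is one more than the number of such times between $N/2$ and $N$.

In the maximum metric, the return vectors at these times lie in different orthants, so there are at most $2^d$ of them. To attain this bound, the sequence must visit all $2^d$ orthants within one doubling of time, and every visit must be strictly closer than the preceding one. The second requirement is the obstacle. The return time is a linear function on the underlying lattice, whereas the maximum norm sees only one coordinate at a time.

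\subsection{Related Work}

The connection with best approximations goes back to Chevallier \cite{Chevallier}, and the growth of best approximation denominators was studied by Lagarias \cite{Lagarias}. Biringer and Schmidt \cite{BS} proved that $\bar g_2(d)\le 3^d+1$. Haynes and Marklof \cite{HM} replaced $3^d$ by the kissing number, proved that $\bar g_2(2)=5$, and conjectured the bound nine for $d=3$. They also showed that a single example gives a lower bound for almost every $\alpha$. More recently, Mironov and Musin \cite{MM} proved the bound five for every planar norm, and Zorin \cite{Zorin} studied bounds in terms of packings of the unit ball.

For the maximum metric, Haynes and Ramirez \cite{HR} proved that $\bar g_\infty(d)\le 2^d+1$, with equality for $d=2,3$. The closest work to ours is that of Dettmann \cite{Dettmann}. He proved that $\bar g_\infty(d)\ge 2^{d-1}+1$ for all $d$ and found $15$ distances numerically for $d=4$. By comparison with kissing numbers, he deduced that $\bar g_p(d)$ depends on $p$ for $d\ge11$, and he conjectured that this holds for all $d\ge4$. He also gave numerical evidence that $\bar g_p(3)\ge9$ for every $p$.

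Our analysis of the Euclidean metric starts from a parity argument which gives $\bar g_2(d)\le 2^d+1$. We understand that this bound, which contains the conjecture of \cite{HM}, has been obtained by N.~Shulga in a recent preprint. We have not been able to consult that work, so we include the short proof (Lemma~\ref{lem:parity}) and claim no credit for it. Our contribution there is to exclude equality for $d\ge4$.

\subsection{Outline of This Work}

Our main result is that
\begin{equation}\label{eq:main}
\bar g_\infty(d)=2^d+1\qquad\text{for all } d\ge1.
\end{equation}
The construction begins with a rational rotation whose close returns lie near the $2^d$ corners of a small cube. The signs of a corner are the base-$m$ digits of its return time. A small correction, of a different size in each coordinate, then makes the norm depend only on the coordinate of the leading negative digit. This puts all corners in the required order.

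We also prove that
\begin{equation}\label{eq:main-euclid}
\bar g_2(d)\le 2^d\qquad\text{for all } d\ge4,
\end{equation}
which, with \eqref{eq:main}, settles Dettmann's conjecture. The idea is that $2^d$ Euclidean best approximations within one doubling of time would have to contain the vertices of a four-dimensional parallelepiped, and such a parallelepiped is too large.

Section~\ref{sec:prelim} reviews the lattice formulation and Section~\ref{sec:problem} states the problem. The construction is given in Section~\ref{sec:construction}. Section~\ref{sec:euclid} treats the Euclidean metric, and Section~\ref{sec:general-p} gives lower bounds for general $p$. Section~\ref{sec:example} works out the case $d=4$ numerically.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}

We write $\|\cdot\|$ for a norm on $\RR^d$, $\|\cdot\|_p$ for the $\ell_p$ norm, and $\langle\cdot,\cdot\rangle$ for the standard inner product. The all-ones vector is $\bone$. The distance from $x$ to $\ZZ^d$ in the maximum norm is $\dist_\infty(x)$. All lattices have full rank.

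For a point $z=(t,v)\in\RR\times\RR^d$, we call $t(z)=t$ its \textit{time} and $\|z\|=\|v\|$ its \textit{length}. Thus length is a seminorm on $\RR\times\RR^d$. If the norm is Euclidean, length obeys the parallelogram law.

\subsection{Kronecker Sequences}

Let $\calL\subset\RR^d$ be a lattice and let $\alpha\in\RR^d$. Following \cite{HM,HR}, for $1\le n\le N$ we let $\delta_{n,N}$ be the least \textit{positive} value of
\begin{equation*}
\|(n'-n)\alpha+\ell\|,\qquad 1\le n'\le N,\quad \ell\in\calL .
\end{equation*}
The number of distinct values among $\delta_{1,N},\ldots,\delta_{N,N}$ is denoted by $g_N(\alpha,\calL)$.

\subsection{Records}

Consider the lattice
\begin{equation*}
\Gamma_\alpha=\{(q,\,q\alpha+\ell): q\in\ZZ,\ \ell\in\calL\}\subset\RR\times\RR^d .
\end{equation*}
For an integer $q\ge0$, let $D(q)$ be the least positive length of a point $z\in\Gamma_\alpha$ with $|t(z)|\le q$. We call $q\ge1$ a \textit{record time} if $D(q)<D(q-1)$. For each record time $q$ we fix one point of $\Gamma_\alpha$ with time $q$ and length $D(q)$, and call it a \textit{record}.

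The following description is known; see \cite{Chevallier,HM}.

\medskip
\begin{lemma}\label{lem:records}
We have $g_N(\alpha,\calL)=K+1$, where $K$ is the number of record times $q$ with
\begin{equation}\label{eq:window}
\lfloor N/2\rfloor<q\le N-1 .
\end{equation}
Moreover, if $z$ is a record and $u\in\Gamma_\alpha\setminus\{0\}$, then
\begin{equation}\label{eq:record}
|t(u)|\le t(z)\quad\Longrightarrow\quad \|u\|\ge\|z\|,
\end{equation}
and the second inequality is strict if the first one is.
\end{lemma}
\begin{IEEEproof}
We have $\delta_{n,N}=D(\max\{n-1,N-n\})$, and the argument of $D$ runs over the integers from $\lfloor N/2\rfloor$ to $N-1$. This gives the first claim.

The second claim follows from the definition of $D$ once we know that $\|u\|\neq0$. If $\|u\|=0$, we may assume that $0<t(u)\le t(z)$. Then $z-u$ has the same length as $z$ and its time lies in $[0,t(z))$, which is impossible for a record.
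\end{IEEEproof}

\subsection{Transfer to Almost Every Rotation}

For any lattice $\Gamma\subset\RR\times\RR^d$ and $T>0$, let
\begin{equation*}
F_\Gamma(T)=\min\{\|z\|: z\in\Gamma\setminus\{0\},\ |t(z)|\le T\}.
\end{equation*}
The minimum exists by Minkowski's theorem. The function $F_\Gamma$ is a nonincreasing, right-continuous step function.

Let $a_s(t,v)=(t/s,\,s^{1/d}v)$. We use a standard consequence of the ergodicity of this flow (see \cite{HM}): for every $\calL$ and Lebesgue-almost every $\alpha$, each tail $\{a_s\Gamma_\alpha:s\ge s_0\}$ is dense in the space of lattices in $\RR^{d+1}$ with the same covolume as $\calL$. The next lemma is the argument of \cite{HM}, written for an arbitrary norm.

\medskip
\begin{lemma}\label{lem:transfer}
Suppose that, for some lattice $\Gamma$, the function $F_\Gamma$ takes at least $G$ values on an interval $[T,T']$ with $0<T<T'<2T$. Then, for every $\calL$ and almost every $\alpha$, we have $g_N(\alpha,\calL)\ge G$ for infinitely many $N$.
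\end{lemma}
\begin{IEEEproof}
By right continuity, there are $T_1<\cdots<T_G<2T_1$ at which $F_\Gamma$ takes distinct values and which are not times of points of $\Gamma$. After rescaling $\RR$ and $\RR^d$ separately, we may assume that all $T_j$ lie in $(1/2,1)$ and that $\Gamma$ has the covolume of $\calL$.

Since no point of $\Gamma$ has time $\pm T_j$, the map $\Gamma'\mapsto F_{\Gamma'}(T_j)$ is continuous at $\Gamma$. The $G$ values therefore remain distinct on a neighborhood of $\Gamma$. For almost every $\alpha$, no positive multiple of $\alpha$ lies in $\calL$, and $a_s\Gamma_\alpha$ lies in this neighborhood for arbitrarily large $s$. For such $\alpha$ and $s$, the numbers
\begin{equation*}
F_{a_s\Gamma_\alpha}(T_j)=s^{1/d}D(\lfloor sT_j\rfloor),\qquad j=1,\ldots,G,
\end{equation*}
are distinct. If $s$ is large and $N=\lfloor s\rfloor$, then all $\lfloor sT_j\rfloor$ lie between $\lfloor N/2\rfloor$ and $N-1$. Lemma~\ref{lem:records} completes the proof.
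\end{IEEEproof}

\section{Problem Statement}
\label{sec:problem}

For the norm $\|\cdot\|_p$, $1\le p\le\infty$, we wish to determine
\begin{equation*}
\bar g_p(d)\triangleq\sup_{\alpha,N}\ g_N(\alpha,\calL).
\end{equation*}

Suppose that the window \eqref{eq:window} contains $K\ge1$ record times. Let $z_1$ be the first record in it and let $Q=t(z_1)$. Since $2Q\ge N+1$, all $K$ times lie in $[Q,2Q-2]$. By \eqref{eq:record}, the function $F_{\Gamma_\alpha}$ takes at least $K+1$ values on $[Q-\frac12,\,2Q-2]$. Lemma~\ref{lem:transfer} then shows that $\bar g_p(d)$ does not depend on $\calL$, and that
\begin{equation}\label{eq:generic}
\limsup_{N\to\infty}\, g_N(\alpha,\calL)=\bar g_p(d)
\end{equation}
for almost every $\alpha$.

We also recall why $\bar g_\infty(d)\le2^d+1$ \cite{HR}. Suppose that the $\RR^d$ components of two records in the window lie in the same closed orthant. Their difference then has length at most $\|z_1\|$ and, up to sign, time in $(0,Q)$. This contradicts \eqref{eq:record}, so $K\le2^d$.

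\section{Proposed Construction}
\label{sec:construction}

In this section, $\calL=\ZZ^d$ and the norm is $\|\cdot\|_\infty$. Fix an even integer $m\ge16d$ and let $M=m^d$.

\subsection{A Rotation with $2^d$ Close Returns}

Define $\beta\in\RR^d$ by
\begin{equation*}
\beta_i=\frac12+\frac1{2m^i},\qquad i=1,\ldots,d .
\end{equation*}
For each sign vector $s\in\{\pm1\}^d$, let
\begin{equation*}
q_s=M+\sum_{j=1}^d s_jm^{j-1},\qquad
y_i(s)=\frac1{2m^i}\sum_{j=1}^i s_jm^{j-1}.
\end{equation*}
The integers $q_s$ are odd and distinct. They are ordered lexicographically, with $s_d$ as the most significant digit, and
\begin{equation}\label{eq:qs-range}
|q_s/M-1|<1/(m-1).
\end{equation}

\medskip
\begin{lemma}\label{lem:returns}
For all $s$ and $i$, we have $q_s\beta_i\equiv y_i(s)\pmod 1$. Every integer $q\in(0,2M)$ which is not of the form $q_s$ satisfies
\begin{equation*}
\dist_\infty(q\beta)\ge 1/(m+1).
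\end{equation*}
\end{lemma}
\begin{IEEEproof}
Put $s_{d+1}=1$. Then
\begin{equation*}
q_s\beta_i=y_i(s)+\frac{q_s}{2}+\frac12\sum_{j=i+1}^{d+1}s_jm^{j-1-i}.
\end{equation*}
Since $m$ is even, both $q_s$ and the last sum are odd. This proves the first claim.

Now suppose that $q\beta_i\equiv y_i\pmod1$ with $|y_i|<1/(m+1)$ for all $i$. Put $\beta_0=1$ and $y_0=0$. For $1\le i\le d$ we have $m\beta_i-\beta_{i-1}=(m-1)/2$. Hence
\begin{equation*}
k_i=2(my_i-y_{i-1})
\end{equation*}
is an integer with the same parity as $q$, and $|k_i|<2$. Telescoping gives $2My_d=\sum_j k_jm^{j-1}$. Since $2M\beta_d=M+1$, we obtain
\begin{equation*}
q(M+1)\equiv\sum_{j=1}^d k_jm^{j-1}\pmod{2M}.
\end{equation*}
If $q$ is even, then $k=0$ and $2M$ divides $q$, which is excluded. If $q$ is odd, then $k\in\{\pm1\}^d$ and $q\equiv q_k\pmod{2M}$, so $q=q_k$.
\end{IEEEproof}
\medskip

Thus the returns at the times $q_s$ have length about $1/(2m)$, and all other returns before time $2M$ are roughly at least twice as long.

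\subsection{Ordering the Returns}

We now perturb $\beta$ so that the lengths of the close returns decrease strictly with time.

\medskip
\begin{theorem}\label{thm:main}
Let $N=3M/2$ and
\begin{equation}\label{eq:alpha}
\alpha_i=\frac12+\frac1{2m^i}-\frac{2i}{m^{d+2}},\qquad i=1,\ldots,d .
\end{equation}
Then $g_N(\alpha,\ZZ^d)=2^d+1$ in the maximum metric. In particular, $\bar g_\infty(d)=2^d+1$ for every $d\ge1$.
\end{theorem}
\begin{IEEEproof}
For $0<q<N$, each coordinate of $q\alpha$ differs from that of $q\beta$ by less than $3d/m^2$. If $q$ is not of the form $q_s$, then Lemma~\ref{lem:returns} and $m\ge16d$ give
\begin{equation}\label{eq:far}
m^2\dist_\infty(q\alpha)>m-1-3d\ge \frac m2+2d+1 .
\end{equation}

Next, $q_s\alpha$ is congruent modulo $\ZZ^d$ to the vector $x(s)$ with coordinates
\begin{equation*}
x_i(s)=y_i(s)-\frac{2i}{m^2}\cdot\frac{q_s}{M}.
\end{equation*}
Separating the leading term of $y_i(s)$ and using \eqref{eq:qs-range}, we find
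\begin{equation*}
\Bigl|m^2x_i(s)-\Bigl(\frac m2s_i-2i\Bigr)\Bigr|<\frac{m/2+2d}{m-1}<1 .
\end{equation*}
It follows that $x_i(s)$ has sign $s_i$ and that
\begin{equation}\label{eq:bands}
\Bigl|m^2|x_i(s)|-\Bigl(\frac m2-2is_i\Bigr)\Bigr|<1 .
\end{equation}
In particular, $\dist_\infty(q_s\alpha)=\|x(s)\|_\infty$. This number is smaller than every distance in \eqref{eq:far}, and smaller than $D(0)=1$.

Let $k(s)$ be the largest index $i$ with $s_i=-1$, and put $k(\bone)=0$. If $k=k(s)\ge1$, then $-2is_i\le2k-2$ for all $i\ne k$. By \eqref{eq:bands},
\begin{equation}\label{eq:dominant}
\|x(s)\|_\infty=-x_k(s),\quad
\Bigl|m^2\|x(s)\|_\infty-\frac m2-2k\Bigr|<1 .
\end{equation}
For $s=\bone$, \eqref{eq:bands} gives $m^2\|x(s)\|_\infty<m/2-1$.

We claim that
\begin{equation}\label{eq:monotone}
q_s<q_{s'}\quad\Longrightarrow\quad\|x(s)\|_\infty>\|x(s')\|_\infty .
\end{equation}
The lexicographic order gives $k(s)\ge k(s')$. If $k(s)>k(s')$, the claim follows from the bounds just obtained. If $k(s)=k(s')=k$, then $k\ge1$ and the two sign vectors agree in positions $k,\ldots,d$. Therefore
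\begin{equation*}
x_k(s')-x_k(s)=(q_{s'}-q_s)\Bigl(\frac1{2m^k}-\frac{2k}{m^{d+2}}\Bigr)>0,
\end{equation*}
and the claim follows from the first part of \eqref{eq:dominant}.

By \eqref{eq:far} and \eqref{eq:monotone}, every $q_s$ is a record time. By \eqref{eq:qs-range}, all of them satisfy $3M/4<q_s<3M/2$, so they lie in the window \eqref{eq:window}. Lemma~\ref{lem:records} gives $g_N(\alpha,\ZZ^d)\ge2^d+1$. The reverse inequality was recalled in Section~\ref{sec:problem}.
\end{IEEEproof}
\medskip

\begin{corollary}
In the maximum metric, for every lattice $\calL\subset\RR^d$ and almost every $\alpha$, there are infinitely many $N$ with $g_N(\alpha,\calL)=2^d+1$.
\end{corollary}
\begin{IEEEproof}
Combine Theorem~\ref{thm:main} with \eqref{eq:generic}.
\end{IEEEproof}
\medskip

The proof also shows that the $q_s$ are $2^d$ consecutive best approximation denominators. The largest is less than $m/(m-2)$ times the smallest, and $m$ may be arbitrarily large. Hence the lag $2^d$ in the growth inequality $q_{n+2^d}\ge q_{n+1}+q_n$ for the maximum norm \cite{Lagarias} is optimal: with lag $2^d-1$, no growth by a fixed factor greater than one can be guaranteed.

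\section{The Euclidean Case}
\label{sec:euclid}

In this section, the norm is Euclidean and $\calL$ is arbitrary. We fix $\alpha$ and $N$ and write $\Gamma=\Gamma_\alpha$. The word \textit{record} now refers only to the $K\ge1$ records in the window \eqref{eq:window}. Their times lie in $[Q,2Q)$.

We scale $\RR^d$ so that the first record has length $1$. Then all records have length at most $1$, and \eqref{eq:record} gives
\begin{equation}\label{eq:early}
u\in\Gamma\setminus\{0\},\ \ |t(u)|<Q\quad\Longrightarrow\quad\|u\|>1 .
\end{equation}
In particular, the difference of two distinct records has length greater than $1$. For any three points, the sum of the squared lengths of the three differences is at most three times the sum of their own squared lengths. Hence
\begin{equation}\label{eq:triple}
\|a\|^2+\|b\|^2+\|c\|^2>1
\end{equation}
for any three distinct records $a,b,c$.

\subsection{Classes Modulo Two}

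\medskip
\begin{lemma}\label{lem:parity}
The records lie in distinct classes of $\Gamma/2\Gamma$, and $K\le2^d$. If $K=2^d$, their classes form the complement of a subgroup of index two.
\end{lemma}
\begin{IEEEproof}
If a record, or a difference of two distinct records, lay in $2\Gamma$, then half of it would violate \eqref{eq:early}. So the classes are distinct and nonzero.

Suppose that three records $a,b,c$, listed by increasing time, satisfy $a+b+c\in2\Gamma$. The lattice points
\begin{equation*}
\frac{a+b-c}2,\qquad\frac{a-b+c}2,\qquad\frac{-a+b+c}2
\end{equation*}
have positive times, smaller than $t(a)$, $t(a)$ and $t(b)$, respectively. By \eqref{eq:record}, their squared lengths sum to more than $2\|a\|^2+\|b\|^2$. By the parallelogram law, the same sum equals
\begin{equation*}
\|a\|^2+\|b\|^2+\|c\|^2-\|(a+b+c)/2\|^2 .
\end{equation*}
This is a contradiction, since $\|c\|<\|a\|$.

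Let $S$ be the set of classes of the records. We have shown that $S$ and $S+\sigma$ are disjoint for each $\sigma\in S$. As $|\Gamma/2\Gamma|=2^{d+1}$, this gives $K\le2^d$. If equality holds, then $S+\sigma$ is the complement of $S$ for each $\sigma\in S$, so $S+S+S=S$. Thus $S$ is a coset of a subgroup of index two, and $0\notin S$.
\end{IEEEproof}

\subsection{Structure in the Case of Equality}

Throughout this subsection we assume that $K=2^d$. We call a point of $\Gamma$ \textit{odd} if it is congruent modulo $2\Gamma$ to a record, and \textit{even} otherwise. By Lemma~\ref{lem:parity}, parities add in the usual way.

\medskip
\begin{lemma}\label{lem:odd}
Let $u$ be an odd point with $0\le t(u)<3Q$ which is not a record, and let $z$ be the record congruent to it. Then $\|u\|>1$. More precisely:
\begin{enumerate}
\item[(i)] if $t(u)\le t(z)$, then $\|u\|^2>2+\|z\|^2$;
\item[(ii)] if $t(u)>t(z)$, then $\|u\|^2>1+2\|x\|^2$ for every record $x$ with $t(x)\ge t(u)$.
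\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The lattice point $(u-z)/2$ has length greater than $1$ by \eqref{eq:early}. The lattice point $v=(u+z)/2$ has positive time. The parallelogram law gives
\begin{equation*}
\|u\|^2>2+2\|v\|^2-\|z\|^2\ge1+2\|v\|^2 .
\end{equation*}
In case (i), $t(v)\le t(z)$, so $\|v\|\ge\|z\|$. In case (ii), $t(v)<t(u)\le t(x)$, so $\|v\|>\|x\|$.
\end{IEEEproof}
\medskip

The key step is a closure property of the set of records.

\medskip
\begin{lemma}\label{lem:closure}
Let $a,b,c,e$ be distinct records with $a+b+c+e=2h$, where $h\in\Gamma$. Then $h-a$, $h-b$, $h-c$ and $h-e$ are records.
\end{lemma}
\begin{IEEEproof}
List $a,b,c,e$ by increasing time. Write $x'=h-x$, and let $w=(a+e-b-c)/2\in\Gamma$. Then
\begin{equation}\label{eq:primes}
a'=e-w,\quad b'=c+w,\quad c'=b+w,\quad e'=a-w .
\end{equation}
We may therefore assume that $w\ne0$. Put
\begin{equation*}
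E=\|a\|^2+\|b\|^2+\|c\|^2+\|e\|^2 .
\end{equation*}
The squared lengths of the four lattice points
\begin{equation*}
h,\qquad w,\qquad \frac{c+e-a-b}2,\qquad\frac{b+e-a-c}2
\end{equation*}
sum to $E\le4$. The last two have times in $(0,Q)$, so \eqref{eq:early} gives $\|w\|^2<2$. Since $|t(w)|<Q$, Lemma~\ref{lem:odd}(i), applied to $w$ or $-w$, shows that $w$ is even.

By \eqref{eq:primes}, the points $a',b',c',e'$ are odd. They lie in distinct classes, their times lie in $(0,3Q)$, and
\begin{equation}\label{eq:times}
t(e')<t(c')<t(b')<t(e),\qquad t(e')<t(b).
\end{equation}
Expanding the squares shows that
\begin{equation}\label{eq:energy}
\|a'\|^2+\|b'\|^2+\|c'\|^2+\|e'\|^2=E .
\end{equation}
Suppose that one of these four points, say $u$, is not a record, and let $z$ be the record congruent to it. In each of three cases, we show that the left side of \eqref{eq:energy} exceeds $E$. Note that \eqref{eq:triple} remains true if one of its three points is a primed point which is not a record, since such a point has length greater than~$1$.

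\textit{Case 1: $t(u)\le t(z)$.} Here $\|u\|^2>2+\|z\|^2$. Choose $u_1\in\{b',c',e'\}\setminus\{u\}$, so that $\|u_1\|>\|e\|$ by \eqref{eq:times}. Let $u_2,u_3$ be the two remaining primed points. The points $z,u_2,u_3$ lie in distinct classes, so $\|z\|^2+\|u_2\|^2+\|u_3\|^2>1$. The total exceeds $3+\|e\|^2\ge E$.

\textit{Case 2: $t(u)>t(z)$ and $t(w)\le0$.} By \eqref{eq:primes}, \eqref{eq:times} and \eqref{eq:record},
\begin{equation*}
\|e'\|\ge\|b\|,\qquad\|c'\|\ge\|b\|,\qquad\|b'\|\ge\|c\| .
\end{equation*}
If $u=a'$, the total exceeds $1+2\|b\|^2+\|c\|^2\ge E$. Otherwise $t(u)<t(e)$, so $\|u\|^2>1+2\|e\|^2$. The other two of $b',c',e'$ contribute at least $\|b\|^2+\|c\|^2$, and the total again exceeds $E$.

\textit{Case 3: $t(u)>t(z)$ and $t(w)>0$.} Now $t(e')<t(a)$, and all four primed points have times smaller than $t(e)$. If $u=e'$, then
\begin{equation*}
\|e'\|^2+\|b'\|^2>1+2\|a\|^2+\|e\|^2\ge E .
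\end{equation*}
Otherwise $\|u\|^2>1+2\|e\|^2$ and $\|e'\|>\|a\|$. The two remaining primed points $u_2,u_3$ differ from $e$, so $\|e\|^2+\|u_2\|^2+\|u_3\|^2>1$. The total exceeds $2+\|a\|^2+\|e\|^2\ge E$.

Each case contradicts \eqref{eq:energy}.
\end{IEEEproof}
\medskip

Let $P\subset\RR\times\RR^d$ be the convex hull of the records.

\medskip
\begin{lemma}\label{lem:edge}
If $[x,y]$ is an edge of $P$ and $z$ is a record, then one of the points $z\pm(y-x)$ is a record.
\end{lemma}
\begin{IEEEproof}
This is clear for $z\in\{x,y\}$. Otherwise, let $z^*$ be the record congruent to the odd point $x+y+z$. It differs from $x$, $y$ and $z$. Put $h=(x+y+z+z^*)/2$. By Lemma~\ref{lem:closure}, the points $h-z$ and $h-z^*$ are records. Their sum is $x+y$, so both lie on the edge $[x,y]$.

Among three collinear points of $\Gamma$, two are congruent modulo $2\Gamma$. Hence $x$ and $y$ are the only records on this edge. It follows that $\{h-z,h-z^*\}=\{x,y\}$, and so $z^*-z=\pm(y-x)$.
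\end{IEEEproof}

\subsection{Gap to the Maximum Metric}

\medskip
\begin{theorem}\label{thm:euclid}
For every $d\ge4$, we have $\bar g_2(d)\le2^d$.
\end{theorem}
\begin{IEEEproof}
By Lemmas~\ref{lem:records} and~\ref{lem:parity}, it suffices to exclude $K=2^d$. Suppose that $K=2^d$. The points of $\Gamma$ in a $j$-dimensional affine subspace occupy at most $2^j$ classes modulo $2\Gamma$, so $\dim P\ge d\ge4$.

Choose faces $P_0\subset P_1\subset\cdots\subset P_4$ of $P$ with $\dim P_j=j$, where $P_4=P$ is allowed, and write $P_0=\{z\}$. For $j=1,\ldots,4$, choose an edge $[z,z+w_j]$ of $P_j$ which is not contained in $P_{j-1}$. We show by induction on $j$ that all points
\begin{equation*}
z+\epsilon_1w_1+\cdots+\epsilon_jw_j,\qquad\epsilon_i\in\{0,1\},
\end{equation*}
are records in $P_j$. Let $x$ be a record in $P_{j-1}$. Take a linear functional whose minimum over $P$ is attained exactly on $P_{j-1}$. It is positive on $w_j$, so $x-w_j\notin P$. By Lemma~\ref{lem:edge}, $x+w_j$ is a record. It lies in the affine hull of $P_j$, and hence in $P_j$. This completes the induction.

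The average squared length of the sixteen records obtained for $j=4$ is
\begin{equation*}
\Bigl\|z+\frac12\sum_{j=1}^4w_j\Bigr\|^2+\frac14\sum_{j=1}^4\|w_j\|^2 .
\end{equation*}
Each $w_j$ is a difference of distinct records, so this average exceeds $1$ by \eqref{eq:early}. But every record has length at most $1$, a contradiction.
\end{IEEEproof}
\medskip

\begin{corollary}\label{cor:dependence}
For every $d\ge4$, we have $\bar g_2(d)<\bar g_\infty(d)$. In particular, $\bar g_p(d)$ depends on $p$.
\end{corollary}
\begin{IEEEproof}
Combine Theorems~\ref{thm:main} and~\ref{thm:euclid}.
\end{IEEEproof}
\medskip

For large $d$, the kissing number bound of \cite{HM} is much stronger than Theorem~\ref{thm:euclid}. The theorem is needed in small dimensions, where the kissing number can exceed $2^d$.

\section{Extension to General $p$}
\label{sec:general-p}

At points where the norm is differentiable, close returns can be put in order by a first-order perturbation. This gives lower bounds for finite $p$.

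\subsection{A General Criterion}

We write $\partial_\eta\|x\|$ for the derivative of the norm at $x$ in the direction $\eta$.

\medskip
\begin{lemma}\label{lem:criterion}
Let $\Lambda\subset\RR^d$ be a lattice, and let $X$ be the set of points of least norm $R>0$ in a coset $\Lambda+c$. Suppose that all nonzero vectors of $\Lambda$ have norm greater than $R$, and that the norm is differentiable at each point of $X$. Suppose also that, for some $\eta\in\RR^d$, the functions $x\mapsto\langle\eta,x\rangle$ and $x\mapsto\partial_\eta\|x\|$ are injective on $X$ and order it in the same way. Then the conclusion of Lemma~\ref{lem:transfer} holds with $G=|X|+1$.
\end{lemma}
\begin{IEEEproof}
Let $\Gamma_0=\{(k,x):k\in\ZZ,\ x\in\Lambda+kc\}$, and let $\Gamma_\varepsilon$ be its image under the linear map
\begin{equation*}
(t,x)\mapsto(t-\varepsilon\langle\eta,x\rangle,\ x+\varepsilon t\eta).
\end{equation*}
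Choose $R'>R$ such that the only nonzero points of $\Gamma_0$ in the compact set $\{|t|\le3/2,\ \|x\|\le R'\}$ are $\pm(1,x)$ with $x\in X$. These are interior points. For small $\varepsilon>0$, their images are therefore the only nonzero points of $\Gamma_\varepsilon$ in this set.

The image of $(1,x)$ has time $1-\varepsilon\langle\eta,x\rangle$ and length $R+\varepsilon\,\partial_\eta\|x\|+o(\varepsilon)$. So the lengths decrease strictly as the times increase. Hence $F_{\Gamma_\varepsilon}$ takes $|X|$ values below $R'$ on $[4/5,3/2]$, in addition to the value $F_{\Gamma_\varepsilon}(4/5)>R'$.
\end{IEEEproof}

\subsection{Lower Bounds}

\medskip
\begin{theorem}\label{thm:lp}
If $1\le p\le\infty$ and $p>\log_2d$, then $\bar g_p(d)\ge2^d+1$. Moreover, $\bar g_p(3)\ge9$ for all $1\le p\le\infty$.
\end{theorem}
\begin{IEEEproof}
The case $p=\infty$ is Theorem~\ref{thm:main}. For finite $p>\log_2d$, take $\Lambda=\ZZ^d$ and $c=\frac12\bone$. Then $X=\{\pm\frac12\}^d$ and $R=d^{1/p}/2<1$. On $X$, the gradient of the norm is a fixed positive multiple of $x$. So Lemma~\ref{lem:criterion} applies with $\eta=(1,2,\ldots,2^{d-1})$.

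It remains to treat $d=3$ and $1\le p\le2$. There exists $u\in[4,5]$ with
\begin{equation*}
u^p+2=3(u-2)^p .
\end{equation*}
Indeed, at $u=4$ the left side minus the right side equals $(2^p-1)(2^p-2)\ge0$. At $u=5$ this difference is nonpositive, since $(5/3)^p+2\cdot3^{-p}$ is convex in $p$ and is at most $3$ for $p=1,2$. Let $R^p$ be the common value of the two sides.

Define an invertible linear map by
\begin{equation*}
\Phi k=(u+1)k-(u-1)\sigma\bone,\qquad\sigma=k_1+k_2+k_3,
\end{equation*}
and take $\Lambda=\Phi\ZZ^3$ and $c=\Phi(\frac12\bone)$. The image of $\{\pm\frac12\}^3$ consists of the eight points
\begin{equation}\label{eq:eight}
\pm(u-2)\bone,\qquad\pm\bigl((u+1)\mathbf{e}_i-\bone\bigr),\quad i=1,2,3,
\end{equation}
where $\mathbf{e}_i$ is the $i$th unit vector. All of them have norm $R$.

We check that $\|\Phi k\|_p>R$ for nonzero $k\in\ZZ^3$. We may assume that $\sigma\ge0$.
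\begin{itemize}
\item If $\sigma=0$, two coordinates of $\Phi k$ have absolute value at least $u+1$.
\item If $\sigma\ge2$, the mean of the coordinates has absolute value at least $4(u-2)/3$, so $\|\Phi k\|_p\ge4R/3$.
\item If $\sigma=1$ and two entries of $k$ equal $1$, then $\Phi k$ is a permutation of $(2,2,-2u)$.
\item If $\sigma=1$ and at most one entry of $k$ equals $1$, then $\|\Phi k\|_p^p\ge2(u-1)^p+2^p>u^p+2$, because $(u/(u-1))^p\le16/9$.
\end{itemize}
Every other point of $\Lambda+c$ differs from one of the points \eqref{eq:eight} by a nonzero vector of $2\Lambda$, and so has norm greater than $R$. Thus $X$ is the set \eqref{eq:eight}. Its points have no zero coordinate, so the norm is differentiable at them, even for $p=1$.

Finally, take $\eta=(3,-1,-2)+\delta\bone$ with $\delta>0$. At the points \eqref{eq:eight}, the values of $\langle\eta,x\rangle$ are
\begin{equation*}
\pm3\delta(u-2),\qquad\pm\bigl((u+1)\eta_i-3\delta\bigr),
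\end{equation*}
and those of $R^{p-1}\partial_\eta\|x\|_p$ are
\begin{equation*}
\pm3\delta(u-2)^{p-1},\qquad\pm\bigl((u^{p-1}+1)\eta_i-3\delta\bigr).
\end{equation*}
For small $\delta$, each list consists of eight distinct numbers, and the two lists are ordered in the same way. Lemma~\ref{lem:criterion} completes the proof.
\end{IEEEproof}
\medskip

For $p=2$, the condition $p>\log_2d$ holds exactly when $d\le3$. With Lemma~\ref{lem:parity}, this shows that $\bar g_2(d)=\bar g_\infty(d)$ for $d\le3$. The range $d\ge4$ in Corollary~\ref{cor:dependence} is therefore optimal.

\section{Numerical Example}
\label{sec:example}

We illustrate Theorem~\ref{thm:main} in the smallest new case, $d=4$. With $m=64$, the parameters are $N=25\,165\,824$ and
\begin{equation*}
\alpha_i=\frac12+\frac1{2\cdot64^i}-\frac{2i}{64^6},\qquad i=1,\ldots,4 .
\end{equation*}
Table~\ref{tab:example} lists the sixteen record times in the window and the corresponding distances. The values fall into one band for each value of $k(s)$, as in \eqref{eq:dominant}. Within a band, they are separated by the lower digits of $q_s$. The seventeenth distance is $D(N/2)$, and $m^2D(N/2)>51$ by \eqref{eq:far}.

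\begin{table}[t]
\centering
\caption{Record times and distances for $d=4$ and $m=64$.}
\label{tab:example}
\begin{tabular}{cccc}
\toprule
$s_4s_3s_2s_1$ & $k(s)$ & $q_s$ & $m^2\dist_\infty(q_s\alpha)$\\
\midrule
${-}{-}{-}{-}$ & 4 & 16\,510\,911 & 40.38095\\
${-}{-}{-}{+}$ & 4 & 16\,510\,913 & 40.38071\\
${-}{-}{+}{-}$ & 4 & 16\,511\,039 & 40.36539\\
${-}{-}{+}{+}$ & 4 & 16\,511\,041 & 40.36514\\
${-}{+}{-}{-}$ & 4 & 16\,519\,103 & 39.38486\\
${-}{+}{-}{+}$ & 4 & 16\,519\,105 & 39.38461\\
${-}{+}{+}{-}$ & 4 & 16\,519\,231 & 39.36929\\
${-}{+}{+}{+}$ & 4 & 16\,519\,233 & 39.36905\\
${+}{-}{-}{-}$ & 3 & 17\,035\,199 & 38.60007\\
${+}{-}{-}{+}$ & 3 & 17\,035\,201 & 38.58445\\
${+}{-}{+}{-}$ & 3 & 17\,035\,327 & 37.60012\\
${+}{-}{+}{+}$ & 3 & 17\,035\,329 & 37.58450\\
${+}{+}{-}{-}$ & 2 & 17\,043\,391 & 36.56346\\
${+}{+}{-}{+}$ & 2 & 17\,043\,393 & 35.56346\\
${+}{+}{+}{-}$ & 1 & 17\,043\,519 & 34.03175\\
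${+}{+}{+}{+}$ & 0 & 17\,043\,521 & 29.96825\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion}
\label{sec:conclusion}

We have determined the optimal form of the three distance theorem for the maximum metric in every dimension. The largest number of nearest-neighbor distances is $2^d+1$, and it is attained by the rotation \eqref{eq:alpha}. For the Euclidean metric, the largest number is strictly smaller precisely when $d\ge4$. This proves Dettmann's conjecture on the dependence on $p$.

Our results for finite $p$ are one-sided. We have not determined the exact Euclidean values for $d\ge4$, and we have not shown that the lower bounds of Theorem~\ref{thm:lp} are exact for general $p$. In particular, Dettmann's prediction that $\bar g_p(3)=9$ for all $p$ still requires a matching upper bound.

\end{document}
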